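\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cu}{\mathbb{C}^{0,1}_u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Sharp regularity conditions for the first-order\\ functional It\^o formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular a nonanticipative functional $F$ must be for its
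vertical derivative to give the martingale part of $F_t(X_t)$, for every
continuous semimartingale $X$. Neither a horizontal derivative nor a second
vertical derivative is assumed. Consider functionals which are
$\alpha$-H\"older in the supremum norm and $\beta$-H\"older in time, with a
vertical derivative which is $\nu$-H\"older in the vertical direction. The
remainder in the first-order It\^o formula always has zero quadratic variation
if and only if $\alpha+2\beta>2$ and $\alpha+\nu>1$. When $F_t(X_t)$ is known to
be a semimartingale, its martingale part can still be identified on the
boundary of this region, and beyond it up to an iterated logarithm whose order
is optimal.

In particular, the identification holds for functionals which are Lipschitz in
the path and $1/2$-H\"older in time, and fails for general uniformly continuous
functionals. For a nondegenerate diffusion, we prove the martingale
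representation formula under uniform continuity with no rate.
\end{abstract}

\section{Introduction}

The functional It\^o calculus of Dupire \cite{D} and Cont and Fourni\'e
\cite{CF10,CF13} describes a process $Y(t)=F_t(X_t)$, depending on the path
$X_t$ of a continuous semimartingale up to time $t$, through directional
derivatives of $F$. If $F$ has one horizontal and two vertical derivatives,
suitably bounded and continuous, then
\begin{equation}\label{eq:ito}
Y(t)=Y(0)+\int_0^t\nabla F_s(X_s)\cdot dX(s)+\Gamma(t),
\end{equation}
where $\nabla F$ is the vertical derivative and $\Gamma$ is an explicit process
of finite variation \cite[Theorem 4.1]{CF13}. When $X$ and $Y$ are martingales,
$\Gamma$ vanishes and one obtains a martingale representation formula
\cite[Theorem 5.2]{CF13}. This formula involves only $\nabla F$, and the value
functionals met in control and hedging often lack the other two derivatives.
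One would therefore like to know what can be said, in their absence, about the
remainder $\Gamma$ \emph{defined} by \eqref{eq:ito}.

For a function $f(t,X(t))$ of class $C^{0,1}$, Gozzi and Russo \cite{GR} showed
that $\Gamma$ is always orthogonal to continuous martingales. For functionals,
Bouchard, Loeper and Tan \cite{BLT} proved, under uniform continuity
assumptions, that orthogonality is equivalent to a further limit condition
involving $F$, $X$ and a test martingale. They verified it for smooth
functionals, and under structural assumptions on the effect of replacing the
last piece of a path by a single jump. The same condition is assumed in the
extension to c\`adl\`ag processes \cite{BV}. Other nonsmooth formulas use
convexity or concavity \cite{BT,S}, or local time integrals for horizontally
differentiable functionals of L\'evy processes \cite{HV}. Ananova and Cont
\cite{AC17,AC26} estimated the first-order remainder along H\"older paths by
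balancing the error of a path approximation against its variation; in
\cite{AC26}, both $F$ and $\nabla F$ are Lipschitz in the path and in time. We
use their balancing idea below.

Our conditions bear only on three moduli of continuity: the modulus $\rho$ of
$F$ in the supremum norm, its horizontal modulus $\omega$, and the vertical
modulus $\gamma$ of $\nabla F$. Put $\kappa(r)=\omega(r^2)+r\gamma(r)$. Our main
result (Theorem \ref{th:main}) states that $\Gamma$ has zero quadratic variation
as soon as
\[
\rho(r)\,\kappa(r)=o(r^2).
\]
The derivative bounds of \cite{CF13} give $\kappa(r)=O(r^2)$, which is one end of
this scale. At the other end are Lipschitz functionals with
$\omega(h)=o(\sqrt h)$. If $Y$ is known to be a semimartingale, the condition can
be relaxed by an iterated logarithm. For instance, for Lipschitz $F$ the process
$\Gamma$ then has finite variation whenever
\[
\omega(h)=o\Big(\sqrt{h\log\log(1/h)}\Big).
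\]
This includes $\omega(h)=O(\sqrt h)$, the usual time regularity of a value
functional.

We next turn to martingales of a nondegenerate diffusion, and show that their
representation formula needs no condition on the moduli
(Theorem \ref{th:diff}). In this setting, the additional condition of \cite{BLT}
can thus be dropped for functionals which are uniformly continuous on bounded
sets. Continuity alone is not enough.

Lastly, we show that for each H\"older exponent of $\rho$, both parts of Theorem
\ref{th:main} become false when $o$ is replaced by $O$ (Theorem \ref{th:sharp}).
The restrictions on $\omega$ and on $\gamma$ are needed separately. It follows
that the condition of \cite{BLT} is not automatic, and that the theorem of Gozzi
and Russo has no unconditional extension to functionals. Optimality refers here
to statements about all continuous semimartingales and all functionals with
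given moduli: a particular process, or a structural assumption as in \cite{BLT},
may allow rougher moduli. Processes with jumps are not considered.

\section{Regularity of nonanticipative functionals}

All processes are defined on $[0,T]$, on a filtered probability space satisfying
the usual hypotheses. We write $\phi\bullet X=\int_0^\cdot\phi\cdot dX$, and
$\osc_JZ$ for the oscillation of $Z$ on an interval $J$. Classical results on
continuous martingales are used in the form given in \cite{RY}.

\subsection{Vertical derivative and moduli of continuity}

For a c\`adl\`ag path $x\in D([0,T],\R^d)$, let $\|x\|$ be its supremum norm,
$x_t=x(t\wedge\cdot)$ the stopped path, and $x_t^e=x_t+e1_{[t,T]}$ its vertical
perturbation by $e\in\R^d$. A \emph{nonanticipative functional} is a map
$(t,x)\mapsto F_t(x)$, jointly measurable for the coordinate $\sigma$-algebra,
with $F_t(x)=F_t(x_t)$. Its \emph{vertical derivative} $\nabla F_t(x)$ is the
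gradient at $0$ of $e\mapsto F_t(x_t^e)$. Continuity refers to
\[
d_\infty\big((t,x),(t',x')\big)=|t-t'|+\|x_t-x'_{t'}\|,
\]
and \emph{left-continuity} at $(t,x)$ means continuity along points with
$t'\le t$. A \emph{modulus} is a finite nondecreasing function on $[0,\infty)$
which tends to $0$ at $0$.

\begin{definition}[Uniformly continuous functionals of first order]
A nonanticipative functional $F$ belongs to $\Cu$ if $\nabla F$ exists, is
left-continuous and is bounded on bounded sets of paths, and if for every $R$
there are moduli $\rho,\omega,\gamma$ such that
\begin{align}
|F_t(x)-F_t(x')|&\le\rho(\|x-x'\|),\label{eq:rho}\\
|F_{t+h}(x_t)-F_t(x_t)|&\le\omega(h),\label{eq:omega}\\
|\nabla F_t(x_t^e)-\nabla F_t(x_t)|&\le\gamma(|e|)\label{eq:gamma}
\end{align}
whenever the paths involved are bounded by $R$. We take $\rho$ concave and not
identically zero.
\end{definition}

A condition on the moduli is understood to hold for each $R$, with constants
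depending on $R$, as the argument tends to $0$. We set
\[
\kappa(r)=\omega(r^2)+r\gamma(r),\qquad \ell(r)=\log\log(e^e+1/r),\qquad
\kappa_\alpha(r)=\begin{cases}r^{2-\alpha}\ell(r),&0<\alpha<1,\\
r\sqrt{\ell(r)},&\alpha=1.\end{cases}
\]

\begin{example}[Conditional expectations]\label{ex:value}
Let $H$ be measurable and Lipschitz on $D([0,T],\R^d)$, and let $W$ be a Brownian
motion. Then $F_t(x)=E[H(x_t+(W-W(t))1_{[t,T]})]$ satisfies \eqref{eq:rho} and
\eqref{eq:omega} with $\rho(r)=O(r)$ and $\omega(h)=O(\sqrt h)$.
\end{example}

\subsection{Negligible remainders}

For continuous processes $Z$ and $N$, let
\[
[Z,N]^\eta(t)=\frac1\eta\int_0^t\big(Z((s+\eta)\wedge t)-Z(s)\big)
\big(N((s+\eta)\wedge t)-N(s)\big)\,ds .
\]

\begin{definition}
A continuous adapted process $Z$ is \emph{orthogonal} if $[Z,N]^\eta\to0$
uniformly in probability as $\eta\to0$, for every continuous local martingale
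$N$. It has \emph{zero quadratic variation} if $[Z,Z]^\eta\to0$ in the same
sense, and $\sum_i(Z(S_{i+1})-Z(S_i))^2\to0$ in probability along every sequence
of partitions by stopping times whose mesh tends to $0$ in probability.
\end{definition}

Zero quadratic variation implies orthogonality, by the Cauchy--Schwarz
inequality. A continuous semimartingale is orthogonal if and only if it has
finite variation.

\section{A first-order functional It\^o formula}

\subsection{Statement}

Let $F\in\Cu$ and let $X$ be a continuous $\R^d$-valued semimartingale. The
process $Y(t)=F_t(X_t)$ is continuous, and $G(t)=\nabla F_t(X_t)$ is
left-continuous and locally bounded. Hence \eqref{eq:ito} defines a continuous
adapted process $\Gamma=Y-Y(0)-G\bullet X$.

\begin{theorem}\label{th:main}
Let $F\in\Cu$ and let $X$ be any continuous semimartingale.
\begin{enumerate}
\item[(i)] If $\rho(r)\kappa(r)=o(r^2)$, then $\Gamma$ has zero quadratic
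variation.
\item[(ii)] Suppose that $\rho(r)=O(r^\alpha)$ and $\kappa(r)=o(\kappa_\alpha(r))$
for some $\alpha\in(0,1]$. If $Y$ is a semimartingale, then $\Gamma$ has finite
variation.
\end{enumerate}
In either case, if $X$ and $Y$ are local martingales, then
$Y=Y(0)+\int_0^\cdot\nabla F_s(X_s)\cdot dX(s)$.
\end{theorem}

The last assertion follows from (i) and (ii), since $\Gamma$ is then a continuous
local martingale of finite variation. For Lipschitz functionals neither part
asks for a rate in \eqref{eq:gamma}. The moduli of Example \ref{ex:value} are
covered by (ii), though not by (i).

\subsection{Approximation by step functions}

Write $X=X(0)+M+B$, with $M$ a local martingale and $B$ of finite variation. Fix
a \emph{clock}, that is, a continuous adapted process $C$ with $C(0)=0$ such that
\[
C(t)-t-\tr[X](t)-\int_0^t|dB|\quad\text{is nondecreasing.}
\]
It suffices to prove the theorem on $[0,\zeta]$, where
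$\zeta=\inf\{t:|X(t)|+C(t)\ge R\}\wedge T$ and $R$ is arbitrary. In this section
all processes are stopped at $\zeta$, and we use the moduli corresponding to $R$.
For a stopping time $S\le\zeta$, put
\[
S\oplus h=\inf\{t\ge S:C(t)-C(S)\ge h\}\wedge\zeta .
\]

\begin{lemma}\label{lem:step}
Let $r$ and $\delta\le r^2$ be negative integer powers of $2$. There are
predictable processes $\phi^{r,\delta}$ and $\psi^{r,\delta}$, with
$|\psi^{r,\delta}|\le1$, such that almost surely, for all
$J=[s,t]\subset[0,\zeta]$,
\begin{equation}\label{eq:step}
\begin{split}
\osc_J\Gamma\le{}&2\rho(2r)+\osc_J(\phi^{r,\delta}\bullet X)\\
&+\big(\omega(\delta)+r\gamma(r)\big)
\Big(4+\frac{2(C(t)-C(s))}{\delta}+\frac2r\osc_J(\psi^{r,\delta}\bullet X)\Big).
\end{split}
\end{equation}
The processes $g_a=\sup_{r\le a,\,\delta\le r^2}|\phi^{r,\delta}|$ are uniformly
bounded and decrease to $0$ on $(0,\zeta]$ as $a\downarrow0$.
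\end{lemma}

\begin{proof}
Let $\tau_0=0$ and
\[
\tau_{i+1}=\inf\{t>\tau_i:|X(t)-X(\tau_i)|\ge r\}\wedge(\tau_i\oplus\delta).
\]
This sequence reaches $\zeta$ in finitely many steps, and we end it there. For
$t\le\zeta$, let $x^t$ be the path equal to $X(\tau_{i+1}\wedge t)$ on each
$[\tau_i\wedge t,\tau_{i+1}\wedge t)$ and to $X(t)$ on $[t,T]$. Then
$\|x^t-X_t\|\le2r$, so
\begin{equation}\label{eq:close}
|F_t(x^t)-Y(t)|\le\rho(2r).
\end{equation}
On $(\tau_i,\tau_{i+1}]$ set
\[
\widehat G=\nabla F_{\tau_i}(x^{\tau_i}),\qquad \phi^{r,\delta}=\widehat G-G,
\qquad\psi^{r,\delta}=(X-X(\tau_i))/r .
\]
These processes are predictable. For $u\in(\tau_i,\tau_{i+1}]$, the distance from
$(\tau_i,x^{\tau_i})$ to $(u,X)$ is at most $\delta+2r$. The assertion on $g_a$
therefore follows from the boundedness and left-continuity of $\nabla F$.

For $t\in[\tau_i,\tau_{i+1}]$, the path $x^t$ is the vertical perturbation of
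$x^{\tau_i}$ at time $\tau_i$ by $X(t)-X(\tau_i)$. By \eqref{eq:omega},
\eqref{eq:gamma} and the mean value theorem, the process
$P(t)=F_t(x^t)-(\widehat G\bullet X)(t)$ satisfies
\[
|P(t)-P(\tau_i)|\le\omega(\delta)+r\gamma(r),\qquad t\in[\tau_i,\tau_{i+1}].
\]
Thus $\osc_JP\le(n+3)(\omega(\delta)+r\gamma(r))$, where $n$ is the number of
intervals $[\tau_i,\tau_{i+1}]$ contained in $J$.

Let $h=C(t)-C(s)$. At most $h/\delta$ of these intervals have clock length
$\delta$, at most one ends at $\zeta$, and on each of the others the increment of
$X$ has norm $r$. By It\^o's formula,
\[
\sum_{[\tau_i,\tau_{i+1}]\subset J}|X(\tau_{i+1})-X(\tau_i)|^2
\le h+2r\osc_J(\psi^{r,\delta}\bullet X).
\]
Hence $n\le1+2h/\delta+(2/r)\osc_J(\psi^{r,\delta}\bullet X)$. Together with
\eqref{eq:close}, this gives \eqref{eq:step}.
\end{proof}

\begin{remark}\label{rem:CF}
If $\kappa(r)=O(r^2)$, take $\delta=r^2$ and let $r\to0$ in \eqref{eq:step}. The
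terms with stochastic integrals vanish in probability, leaving
$|\Gamma(t)-\Gamma(s)|\le c\,(C(t)-C(s))$. This is the semimartingale
decomposition of \cite[Theorem 4.1]{CF13}; the two further derivatives assumed
there give the density of $\Gamma$. The functionals of \cite{CF13} also depend on
the density of $[X]$. We have omitted this argument, but the proofs of this
section apply unchanged to a functional with a progressively measurable random
parameter, if it belongs to $\Cu$ with bounds and moduli which are not random.
\end{remark}

\subsection{Vanishing of the quadratic variation}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Fix $\eps,a\in(0,1/2)$ and let $K=\int_0^\cdot(\eps^2+g_a^2)\,dC$. By dominated
convergence, $E[K(\zeta)]$ is arbitrarily small when $\eps$ and $a$ are small.

For small $h>0$, let $r$ be the largest negative power of $2$ with
$\rho(2r)\le\eps\sqrt h$. Then $r\to0$ as $h\to0$. Concavity of $\rho$ gives
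$\eps\sqrt h<\rho(4r)\le4\rho(r)$ and $r=O(\rho(r))=O(\sqrt h)$. The hypothesis
now yields
\[
\kappa(r)=o(r),\qquad \kappa(r)=o(\sqrt h),\qquad \kappa(r)h/r^2=o(\sqrt h).
\]
So there is $h_0\in(0,1]$ such that, for $h\le h_0$, we have $r\le a$, and
\eqref{eq:step} with $\delta=r^2$ gives
\[
\osc_J\Gamma\le3\eps\sqrt h+\osc_J(\phi^{r,\delta}\bullet X)
+\osc_J(\eps\psi^{r,\delta}\bullet X)
\]
on every interval $J$ of clock length at most $h$. The squared norms of both
integrands are at most $dK/dC$. Let $v>0$, and let $S\le S'\le\zeta$ be stopping
times with $C(S')-C(S)\le h_0$ and $K(S')-K(S)\le v$. Take
$h=h_0\wedge(v/\eps^2)$. Doob's inequality for the integrals against $M$, and the
Cauchy--Schwarz inequality for those against $B$, give
\begin{equation}\label{eq:cond}
E\big[(\osc_{[S,S']}\Gamma)^2\,\big|\,\mathcal F_S\big]\le cv,
\end{equation}
with an absolute constant $c$.

We remove the deterministic bound on $K(S')-K(S)$ by a good-$\lambda$ argument in
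the manner of \cite{BG}. Assume only $C(S')-C(S)\le h_0$, and let
$\Xi=\sup_{[S,S']}|\Gamma-\Gamma(S)|$. Since $K$ is bounded, $E[\Xi^2]<\infty$ by
\eqref{eq:cond}. For $\lambda>0$ put $v=\lambda^2/(8c)$. Let $\sigma$ be the
first time after $S$ at which $|\Gamma-\Gamma(S)|\ge\lambda$, and $\sigma'$ the
first time after $\sigma$ at which $K-K(\sigma)\ge v$, both capped at $S'$. The
event $\{\Xi\ge\lambda\}$ belongs to $\mathcal F_\sigma$. On
$\{\Xi>2\lambda,\ K(S')-K(S)\le v\}$ we have $\sigma'=S'$ and
$\osc_{[\sigma,\sigma']}\Gamma>\lambda$. Applying \eqref{eq:cond} to
$[\sigma,\sigma']$, we get
\[
\PP(\Xi>2\lambda)\le\PP\big(8c\,(K(S')-K(S))>\lambda^2\big)
+\tfrac18\PP(\Xi\ge\lambda).
\]
Integration against $2\lambda\,d\lambda$ gives
\begin{equation}\label{eq:good}
E[\Xi^2]\le64c\,E[K(S')-K(S)].
\end{equation}

Given a partition $(S_i)$ of $[0,\zeta]$ by stopping times, apply \eqref{eq:good}
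to the intervals $[S_i,S_{i+1}\wedge(S_i\oplus h_0)]$. The sum of the squared
increments of $\Gamma$ over these intervals has expectation at most
$64c\,E[K(\zeta)]$. As the mesh tends to zero, the probability that some interval
has been shortened tends to zero, since $C$ is uniformly continuous. The sums of
squares therefore tend to zero in probability. For $[\Gamma,\Gamma]^\eta$, apply
the same argument to the intervals $[s\wedge\zeta,(s+\eta)\wedge\zeta]$, using
$\eta^{-1}\int_0^T(K(s+\eta)-K(s))\,ds\le K(\zeta)$.
\end{proof}

\subsection{Identification of the martingale part}

Under the assumptions of (ii), the remainder may have nonzero quadratic
variation. We show that its increments are nevertheless too small for the law of
the iterated logarithm.

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Write $\Gamma=N+V$, with $N$ a continuous local martingale and $V$ continuous of
finite variation, both starting at $0$. Choose the clock
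\[
C(t)=t+\tr[X](t)+\int_0^t|dB|+[N](t)+\int_0^t|dV|,
\]
and let $S_s=0\oplus s$. The function $s\mapsto[N](S_s)$ is Lipschitz. By
Lebesgue's differentiation theorem and Fubini's theorem, for almost every $s>0$
the following holds almost surely on $\Omega_s=\{s<C(\zeta)\}$: this function has
a derivative $\theta(s)$ at $s$, and $s$ is a Lebesgue point of
$u\mapsto g_a(S_u)^2$ for every negative power $a$ of $2$. Fix such an $s$. It
suffices to prove that $\theta(s)=0$ almost surely on $\Omega_s$, since then
$[N](\zeta)=\int_0^{C(\zeta)}\theta(s)\,ds=0$. The remaining assertions hold
almost surely on $\Omega_s$.

The local martingale $h\mapsto N(S_{s+h})-N(S_s)$ has bracket $\theta(s)h+o(h)$,
and $|V(S_{s+h})-V(S_s)|\le h$. The Dambis--Dubins--Schwarz theorem and the law
of the iterated logarithm give
\begin{equation}\label{eq:lil}
\limsup_{h\downarrow0}\frac{|\Gamma(S_{s+h})-\Gamma(S_s)|}{\sqrt{h\ell(h)}}
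=\sqrt{2\theta(s)}.
\end{equation}

Let $h_n=2^{-n}$, $\lambda_n=\sqrt{h_n\ell(h_n)}$ and $J_n=[S_s,S_{s+h_n}]$. If
$(H_n)$ is a uniformly bounded sequence of predictable processes and $\eta>0$,
the exponential martingale inequality gives
\[
\PP\Big(\osc_{J_n}(H_n\bullet M)>4\eta\lambda_n,\ \int_{J_n}|H_n|^2dC\le\eta^2h_n\Big)
\le2e^{-2\ell(h_n)}\le\frac2{(n\log2)^2}.
\]
Also $\osc_{J_n}(H_n\bullet B)=O(h_n)$. By the Borel--Cantelli lemma, applied for
rational $\eta$,
\begin{equation}\label{eq:BC}
\limsup_n\frac{\osc_{J_n}(H_n\bullet X)}{\lambda_n}
\le4\limsup_n\Big(\frac1{h_n}\int_{J_n}|H_n|^2dC\Big)^{1/2}.
\end{equation}

Fix $\eps>0$, and let $r_n$ be the largest power of $2$ with
$r_n^\alpha\le\eps\lambda_n$. Put $\delta_n=r_n^2$ if $\alpha<1$, and
$\delta_n=h_n$ if $\alpha=1$. In both cases $\delta_n\le r_n^2$ for large $n$. For
$H_n=\psi^{r_n,\delta_n}$, the right side of \eqref{eq:BC} is at most $4$. For
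$H_n=\phi^{r_n,\delta_n}$, it is at most $4g_a(S_s)$ for each $a$, and hence is
zero. Lemma \ref{lem:step} therefore gives, for large $n$,
\[
\osc_{J_n}\Gamma\le c\,\eps\lambda_n+o(\lambda_n)+
\big(\omega(\delta_n)+r_n\gamma(r_n)\big)
\Big(4+\frac{2h_n}{\delta_n}+\frac{10\lambda_n}{r_n}\Big),
\]
where $c$ does not depend on $\eps$.

The last product is $o(\lambda_n)$. If $\alpha=1$, its first factor is
$o(\lambda_n)$ and its second is bounded. If $\alpha<1$, its first factor is
$\kappa(r_n)$, which is $o(r_n)$ and hence $o(\lambda_n)$. Moreover
$\ell(r_n)\sim\ell(h_n)$, so
\[
\frac{\kappa(r_n)h_n}{r_n^2}=o\big(r_n^{-\alpha}h_n\ell(h_n)\big)=o(\lambda_n).
\]
As $\eps$ is arbitrary, $\osc_{J_n}\Gamma=o(\lambda_n)$. Since
$\lambda_n\le\sqrt2\,\lambda_{n+1}$, the left side of \eqref{eq:lil} is zero, and
so $\theta(s)=0$.
\end{proof}

\section{Martingale representation for diffusions}

For a nondegenerate diffusion, a vertical perturbation can be imitated by an
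equivalent change of measure. This allows us to dispense with any rate of
continuity.

\begin{assumption}\label{as:diff}
$X(t)=x_0+\int_0^t\sigma_s(X_s)\,dW(s)$, where $x_0\in\R^d$, $W$ is a
$d$-dimensional Brownian motion, and $\sigma$ is a nonanticipative functional
with values in the invertible $d\times d$ matrices. Both $\sigma$ and
$\sigma^{-1}$ are bounded, and $\sigma$ is Lipschitz in the supremum norm,
uniformly in time.
\end{assumption}

\begin{theorem}\label{th:diff}
Under Assumption \ref{as:diff}, let $F\in\Cu$ have arbitrary moduli. If
$Y(t)=F_t(X_t)$ is a local supermartingale, then $\Gamma$ is nonincreasing. If
$Y$ is a local martingale, then
\[
Y(t)=Y(0)+\int_0^t\nabla F_s(X_s)\cdot dX(s),\qquad t\in[0,T].
\]
\end{theorem}

Thus, for square-integrable martingales of this form, the weak derivative
$\nabla_XY$ defined by closure in \cite[Theorem 5.8]{CF13} equals the pathwise
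derivative. The proof replaces jumps by steep continuous pieces, a device also
used in \cite{AC26} to identify vertical derivatives.

\begin{proof}
The second assertion follows from the first, applied to $F$ and $-F$. Since $Y$
is continuous, we may work in the filtration of $X$, which is that of $W$. Then
$Y=Y(0)+Z\bullet X-A$, with $Z$ predictable and $A$ continuous and nondecreasing.
We must show that $Z=G$, $dt\times d\PP$-almost everywhere.

For a Lipschitz function $f:[0,T]\to\R^d$ with $f(0)=0$, let $X^f$ solve
\[
X^f(t)=x_0+f(t)+\int_0^t\sigma_s(X^f_s)\,dW(s).
\]
This process also generates the filtration of $W$, and Gronwall's lemma gives
$E\|X^f-X^{\tilde f}\|^2\le c\|f-\tilde f\|^2$. By Girsanov's theorem and
uniqueness in law, the law of $X^f$ under $\PP$ is the law of $X$ under a measure
$\PP^f\sim\PP$ for which $X-f$ is a local martingale. Under $\PP^f$, the finite
variation part of $Y$ is
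\begin{equation}\label{eq:drift}
\int_0^\cdot Z(s)\cdot f'(s)\,ds-A .
\end{equation}

Fix $u\in\R^d$ and let $f(t)=tu$. We claim that
\begin{equation}\label{eq:super}
F_t(X^f_t)-\int_0^tu\cdot\nabla F_s(X^f_s)\,ds\quad\text{is a local supermartingale.}
\end{equation}
Let $t_j=jT/n$, and let $\rho_n,\omega_n$ be the moduli for $R=n$. Choose first
$\eta_n\in(0,1/n]$ with $\rho_n(2\eta_n)\le n^{-2}$, then a positive integer
$m_n\ge|u|T/\eta_n$, and then $\delta_n\in(0,T/n)$ with
$m_n\omega_n(\delta_n)\le n^{-2}$. Let $f_n$ start at $0$, increase linearly by
$uT/n$ on each interval $J_j=[t_j,t_j+\delta_n]$, $0\le j<n$, and be constant
between these intervals. Write $X^n=X^{f_n}$ and $Y^n(t)=F_t(X^n_t)$. Since
$\sigma$ is bounded, we can also take $\delta_n$ so small that
\begin{equation}\label{eq:ramp}
\max_j\osc_{J_j}(X^n-f_n)\le\eta_n
\end{equation}
with probability at least $1-n^{-2}$. As $\|f_n-f\|\le|u|T/n$, almost surely
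$X^n\to X^f$ uniformly and \eqref{eq:ramp} holds for all large $n$. We argue on
this event, with constants which may be random.

Starting from the stopped path $X^n_{t_j}$, add a jump $uT/(nm_n)$ at each of the
times $t_j+i\delta_n/m_n$, $0\le i<m_n$. Up to time $t_j+\delta_n$, the resulting
path stays within $2\eta_n$ of $X^n$. Use \eqref{eq:rho} to compare the two
paths, \eqref{eq:omega} between the jumps, and the mean value theorem at each
jump. For large $n$, uniformly in $j$, this gives $\osc_{J_j}Y^n=O(1/n)$ and
\[
Y^n(t_j+\delta_n)-Y^n(t_j)=\frac Tn\,u\cdot G_{n,j}+O(n^{-2}).
\]
Here $G_{n,j}$ is an average of values of $\nabla F$, taken at times in $J_j$ and
at stopped paths within $O(1/n)$ of $X^n_{t_j}$. If $s>0$ is fixed and
$t_{j+1}<s\le t_{j+2}$, then $G_{n,j}\to\nabla F_s(X^f_s)$ by left-continuity. By
dominated convergence, the process
\[
\Sigma^n(t)=Y^n(t)-\sum_j\big(Y^n((t_j+\delta_n)\wedge t)-Y^n(t_j\wedge t)\big)
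\]
converges uniformly to the process $\Sigma$ in \eqref{eq:super}.

Now $\Sigma^n$ retains only the increments of $Y^n$ on intervals where $f_n'=0$.
By \eqref{eq:drift}, it is a continuous local supermartingale. Stop it when
$|\Sigma|$ reaches $k$ or $|\Sigma^n|$ reaches $k+1$, for a fixed $k>|Y(0)|$, and
let $n\to\infty$. Bounded convergence proves \eqref{eq:super}.

By \eqref{eq:drift} and \eqref{eq:super}, the process
$\int_0^\cdot u\cdot(Z-G)\,ds-A$ is nonincreasing almost surely under $\PP^f$,
hence under $\PP$. Therefore $u\cdot(Z-G)\le A'<\infty$ almost everywhere,
simultaneously for all $u\in\mathbb Q^d$. This forces $Z=G$.
\end{proof}

\begin{example}[Continuity is not enough]
Let $d=1$, and extend paths by $0$ to negative times. Put
\[
j_t(x)=\sup_{0\le s\le t}\min\big(|x(s)-x(s-)|,\,t-s\big).
\]
Let $F_t(x)$ be the mean of $x$ over $[t-\sqrt{j_t(x)},t]$, interpreted as $x(t-)$
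when $j_t(x)=0$. Then $\nabla F\equiv0$, whereas $F_t(W_t)=W(t)$.

Yet $F$ is continuous. Indeed $j$ is Lipschitz for $d_\infty$, which settles all
points except those where $j_t(x)=0$ and $x$ jumps at $t$. Any $(t',x')$ close
enough to such a point has $t'\ge t$ and $j_{t'}(x')\ge t'-t$. The averaging
interval shrinks, and the proportion of it lying after $t$ is at most
$\sqrt{t'-t}$. Hence $F_{t'}(x')\to x(t-)$.
\end{example}

\section{Optimality of the regularity conditions}

\subsection{Statement}

\begin{theorem}\label{th:sharp}
Let $d=3$ and $\alpha\in(0,1]$.
\begin{enumerate}
\item[(i)] There are $F\in\Cu$, with $\rho(r)=O(r^\alpha)$ and
$\kappa(r)=O(r^{2-\alpha})$, and a continuous semimartingale $X$, for which
$\Gamma$ is not orthogonal.
\item[(ii)] There are $F\in\Cu$, with $\rho(r)=O(r^\alpha)$ and
$\kappa(r)=O(\kappa_\alpha(r))$, and a continuous martingale $X$, for which $Y$ is
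a semimartingale and $\Gamma$ is not of finite variation.
\end{enumerate}
In both cases one may take $\nabla F\equiv0$. If $\alpha<1$, one may instead take
$\omega\equiv0$.
\end{theorem}

\begin{corollary}[H\"older exponents]
Let $d\ge3$ and $\alpha,\beta,\nu\in(0,1]$. Let $X$ range over continuous
semimartingales, and $F$ over the functionals in $\Cu$ with
$\rho(r)=O(r^\alpha)$, $\omega(h)=O(h^\beta)$ and $\gamma(r)=O(r^\nu)$.
\begin{enumerate}
\item[(i)] $\Gamma$ is always orthogonal if and only if $\alpha+2\beta>2$ and
$\alpha+\nu>1$. It then always has zero quadratic variation.
\item[(ii)] $\Gamma$ has finite variation whenever $Y$ is a semimartingale if and
only if $\alpha+2\beta\ge2$ and $\alpha+\nu\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\kappa(r)=O(r^{\min(2\beta,1+\nu)})$, sufficiency follows from Theorem
\ref{th:main}. If the condition on $\beta$ fails, use the examples with
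$\nabla F\equiv0$. If the condition on $\nu$ fails, then $\alpha<1$, and we use
those with $\omega\equiv0$.
\end{proof}

We prove both parts of Theorem \ref{th:sharp} together. Let $L\equiv1$ for (i)
and $L=\ell$ for (ii), and put
\[
\mu(h)=\sqrt{hL(h)}.
\]
This function is increasing, and subadditive because $\mu(h)/h$ decreases. The
plan is to take a process $m$ with modulus $\mu$ which is not orthogonal, and to
realize it as the remainder of a functional. The following lemma, proved in the
Appendix, supplies $m$.

\begin{lemma}\label{lem:m}
There are a real Brownian motion $W$, a real continuous semimartingale $U$, and a
bounded nonanticipative functional $\Phi$, Lipschitz in the supremum norm
uniformly in time, such that $m(t)=\Phi_t(U,W)$ satisfies
\[
m(0)=0,\qquad |m(t)-m(s)|\le\mu(|t-s|),
\]
and has the following property.
\begin{enumerate}
\item[(a)] If $L\equiv1$, there is $c_0>0$ with
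$\limsup_{\eta\to0}E\big[[m,W]^\eta(t)\big]\ge c_0t$ for all $t\in(0,T]$.
\item[(b)] If $L=\ell$, then $m=U$ is a martingale, and $[m](t)>0$ almost surely
for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:real}
Let $\alpha\in(0,1]$ and $p\in(0,1)$. There is $F\in\Cu$, with
$\rho(r)=O(r^\alpha)$ and
\[
\kappa(r)=O\big(r^{2-\alpha}L(r)\big)\ \text{ if }\alpha<1,\qquad
\kappa(r)=O\big(r\sqrt{L(r)}\big)\ \text{ if }\alpha=1,
\]
with the following property. On an extension of the filtered space which
preserves martingales, there are a continuous martingale $I$, a constant
$T_0\in(0,T]$ and a stopping time $\tau\le T_0$ with $\PP(\tau<T_0)\le p$ such
that, if $X$ is $(U,W,I)$ stopped at $\tau$, then $\Gamma=m$ on $[0,\tau]$ and
$\Gamma$ has finite variation on $[\tau,T]$. One may take $\nabla F\equiv0$ or,
if $\alpha<1$, $\omega\equiv0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
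For (i), choose $p<c_0^2$. The modulus of $m$ gives
$\|[m,W]^\eta(T_0)\|_{L^2}\le T_0$. If $\Gamma$ were orthogonal, these variables
would tend to zero in probability on $\{\tau=T_0\}$. Uniform integrability and
the Cauchy--Schwarz inequality would then bound the upper limit of their
expectations by $\sqrt p\,T_0$, contradicting Lemma \ref{lem:m}(a).

For (ii), $\Gamma$ is the sum of the nonzero martingale $m(\cdot\wedge\tau)$ and
a process of finite variation. So $Y$ is a semimartingale, and $\Gamma$ is not of
finite variation.
\end{proof}

It remains to prove the proposition. We write paths as $x=(u,w,\iota)$ and put
$\Phi_t(x)=\Phi_t(u,w)$. The projection of $\R$ onto $[-\Lambda,\Lambda]$ is
denoted by $\pi_\Lambda$.

\subsection{Lipschitz functionals}

\begin{proof}[Proof of Proposition \ref{prop:real} for $\alpha=1$]
Take $I=0$ and $\tau=T_0=T$. Set $\Phi_s=0$ for $s<0$, and define
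\begin{equation}\label{eq:infsup}
V_a(t,x)=\sup_{s\in\mathbb Q,\ s<t-a}\big(\Phi_s(x)-\mu(t-s)\big),\qquad
F_t(x)=\inf_{a>0}\big(V_a(t,x)+2\mu(a)\big).
\end{equation}
The infimum may be restricted to rational $a$, since $V_a$ is nonincreasing in
$a$. The functional $F$ is nonanticipative and has the Lipschitz bound of $\Phi$.
It does not depend on $x(t)$, so $\nabla F\equiv0$. By monotonicity and
subadditivity of $\mu$,
\[
V_a(t,x)-\mu(h)\le V_{a+h}(t+h,x)\le\min\big(V_a(t,x),V_a(t+h,x)\big).
\]
Hence $-\mu(h)\le F_{t+h}(x)-F_t(x)\le2\mu(h)$ for every path, and we may take
$\omega=2\mu$. Finally, the modulus of $m$ gives
$m(t)-2\mu(a)\le V_a(t,X)\le m(t)$. Thus $F_t(X_t)=m(t)$ and $\Gamma=m$.
\end{proof}

\begin{example}[Brownian motion]
Apply \eqref{eq:infsup} in dimension one, with $\Phi_t(x)=\pi_1(x(t))$ and
$\mu(h)=h^{1/3}$. Then $F$ is bounded, Lipschitz in the path and $1/3$-H\"older in
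time, and $\nabla F\equiv0$. Almost surely, $F_t(W_t)=W(t)$ for all sufficiently
small $t$. So the additional condition of \cite{BLT} can fail for Brownian motion
itself, while all the other assumptions of that paper's It\^o formula hold.
\end{example}

\subsection{H\"older functionals}

For $\alpha<1$, the functional must move much more slowly along a constant path.
We build it as a series in which each term corrects the error left by the
previous ones, and moves only while the coordinate $w$ oscillates at a much finer
scale. Each correction uses the following smooth version of the play operator of
hysteresis theory.

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1/2]$ and
to $0$ on $[1,\infty)$. For $z,y\in[-\Lambda,\Lambda]$ and $a\ge0$, let
\[
\Psi_\Lambda(z,y,a)=y+\int_0^{z-y}\chi\Big(a+\frac{|v|}{4\Lambda}\Big)dv .
\]

\begin{lemma}\label{lem:play}
The number $\Psi_\Lambda(z,y,a)$ lies between $z$ and $y$. It equals $z$ for
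$a=0$ and $y$ for $a\ge1$. For a constant $c$ depending only on $\chi$,
\begin{gather}
|\partial_a\Psi_\Lambda|+|\partial_a^2\Psi_\Lambda|\le c|z-y|,\label{eq:play1}\\
|\Psi_\Lambda(z,y,a)-\Psi_\Lambda(z',y',a')|\le
\max\big(|z-z'|,\ |y-y'|+4\Lambda|a-a'|\big).\label{eq:play2}
\end{gather}
\end{lemma}

\begin{proof}
Only \eqref{eq:play2} needs an argument. With $\xi=\chi(a+|z-y|/(4\Lambda))$, we
have $\partial_z\Psi_\Lambda=\xi$, $\partial_y\Psi_\Lambda=1-\xi$ and
$|\partial_a\Psi_\Lambda|=4\Lambda(\chi(a)-\xi)\le4\Lambda(1-\xi)$. Integrate along
the segment joining the two points.
\end{proof}

The maximum in \eqref{eq:play2} prevents perturbations from accumulating when the
map is iterated.

\begin{proof}[Proof of Proposition \ref{prop:real} for $\alpha<1$]
\emph{Step 1: scales.} We choose a large integer $q$, depending only on $\alpha$
and $\chi$, and then a large integer $k_0$. Let
\[
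h_k=q^{-k},\quad\lambda_k=\mu(h_k),\quad\Lambda_k=6\lambda_{k-1},\quad
N_k=\lceil h_k\lambda_k^{-2/\alpha}\rceil,\quad r_k=\sqrt{h_k/N_k},\quad
\eps_k=\frac{\Lambda_kr_k}{h_k}.
\]
Implied constants below may depend on $q$, $\alpha$ and $\Phi$, but not on $k$ or
$k_0$. For $k\ge k_0$ we have $q^{-1/2}\le\lambda_k/\lambda_{k-1}\le2q^{-1/2}$ and
$2^{-1/2}\lambda_k^{1/\alpha}\le r_k\le\lambda_k^{1/\alpha}$. Therefore
\begin{equation}\label{eq:scales}
\Lambda_k\asymp r_k^\alpha,\qquad \Lambda_k/h_k\asymp r_k^{-\alpha}L(r_k),\qquad
\eps_k\asymp r_k^{1-\alpha}L(r_k),
\end{equation}
and $N_k$ and $1/\eps_k$ grow at least geometrically. Since $\alpha<1$, for large
$q$ the numbers $B_k=\Lambda_k/r_k$ satisfy $B_{k+1}\ge4B_k\ge4$.

\emph{Step 2: the functional.} Let $b(v)=6(1-\cos v)$. Then $0\le b\le12$,
$|b'|,|b''|\le6$, and the mean of $b$ under the standard Gaussian law exceeds $2$.
At level $k$, divide time into \emph{windows} $(t_j,t_{j+1}]$, where $t_j=jh_k$.
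Divide a window into \emph{cells} $(s_i,s_{i+1}]$, where $s_i=t_j+ir_k^2$ and
$0\le i<N_k$. Put $w_i(t)=(w(t\wedge s_{i+1})-w(t\wedge s_i))/r_k$. Define the
\emph{activity} of the window by one of the following rules, the same for all $k$
and $j$:
\begin{align*}
\text{(H)}\qquad a_{k,j}(t,x)&=\frac1{N_k}\sum_{i=1}^{N_k-1}b(w_{i-1}(t))\,
\frac{(t\wedge s_{i+1}-s_i)^+}{r_k^2},\\
\text{(V)}\qquad a_{k,j}(t,x)&=\frac1{N_k}\sum_{i=0}^{N_k-1}b(w_i(t)).
\end{align*}
Define $z_k$, for $k\ge k_0$, by induction on $k$ and then on $j$. Put
$z_k(0,x)=0$ and
\begin{align*}
R_{k-1}(t,x)&=\iota(t)+\Phi_t(x)-\sum_{k_0\le i<k}z_i(t,x),\qquad
y_{k,j}(x)=\pi_{\Lambda_k}\big(R_{k-1}(t_j,x)\big),\\
z_k(t,x)&=\Psi_{\Lambda_k}\big(z_k(t_j,x),\,y_{k,j}(x),\,a_{k,j}(t,x)\big),
\qquad t\in(t_j,t_{j+1}].
\end{align*}
Since $|z_k|\le\Lambda_k$, the series $F_t(x)=\sum_{k\ge k_0}z_k(t,x)$ converges
uniformly and defines a nonanticipative functional.

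\emph{Step 3: the moduli.} Let $\|x-x'\|\le\eta$ and
$D_k=\sup_t|z_k(t,x)-z_k(t,x')|$. The activities of the two paths differ by at
most $12\eta/r_k$. Iterating \eqref{eq:play2} over the windows gives
\[
D_k\le c\eta+\sum_{i<k}D_i+48B_k\eta\le c'B_k\eta+\sum_{i<k}D_i .
\]
As $B_{k+1}\ge4B_k$, induction yields $D_k\le2c'B_k\eta$. Consequently
\[
|F_t(x)-F_t(x')|\lesssim\sum_k\min(r_k^\alpha,\eta r_k^{\alpha-1})\lesssim\eta^\alpha .
\]

Under (H), $z_k(t,x)$ depends only on the path strictly before $t$, so
$\nabla F\equiv0$. Along a path stopped at $t$, the activities grow at rate at
most $12/h_k$, and only during the current cell and the next one. By
\eqref{eq:play1} and \eqref{eq:scales}, the total variation of
$s\mapsto F_s(x_t)$ on $[t,t+h]$ is at most a constant times
\begin{equation}\label{eq:H}
\sum_k\frac{\Lambda_k}{h_k}\min(h,r_k^2)\lesssim h^{1-\alpha/2}L(h).
\end{equation}

Under (V), the activities are constant along a stopped path, so $\omega\equiv0$. A
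vertical perturbation at a time $t\in(s_i,s_{i+1}]$ affects $z_k(t,x)$ only
through $w_i(t)$. The first two vertical derivatives in the direction $w$ are
\begin{equation}\label{eq:zprime}
z_k'=\partial_a\Psi_{\Lambda_k}\frac{b'(w_i)}{N_kr_k},\qquad
z_k''=\partial_a\Psi_{\Lambda_k}\frac{b''(w_i)}{h_k}
+\partial_a^2\Psi_{\Lambda_k}\frac{b'(w_i)^2}{N_kh_k}.
\end{equation}
Thus $|z_k'|\lesssim\eps_k$ and $|z_k''|\lesssim\Lambda_k/h_k$. On each cell, $z_k'$
is a continuous function of the stopped path, so it is left-continuous. By
uniform convergence, $\nabla F=(0,\sum_kz_k',0)$ is bounded and left-continuous,
and
\begin{equation}\label{eq:V}
\gamma(r)\lesssim\sum_k\frac{\Lambda_k}{h_k}\min(r,r_k)\lesssim r^{1-\alpha}L(r).
\end{equation}
Under either rule, $F\in\Cu$ has the required moduli, and it has finite variation
in time along a path after that path is stopped. We put $z_k'=0$ under (H).

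\emph{Step 4: the process.} Let $I$ solve
\begin{equation}\label{eq:I}
I(t)=\int_0^t\sum_kz_k'\big(s,(U,W,I)\big)\,dW(s).
\end{equation}
Under (H) this means $I=0$. Under (V) we use the weak existence theorem of Jacod
and M\'emin \cite{JM}: an equation driven by a semimartingale, whose random
coefficient is bounded, predictable, and continuous in the unknown path for the
supremum norm, has a solution on an extension of the filtered space on which all
martingales remain martingales. Step 3 verifies these hypotheses.

From now on all functionals are evaluated along $(U,W,I)$. On each cell, apply
It\^o's formula under (V), and ordinary differentiation under (H). By
\eqref{eq:play1} and \eqref{eq:zprime},
\begin{equation}\label{eq:beta}
dz_k=z_k'\,dW+\beta_k\,dt,\qquad
|\beta_k|\le c_1|y_{k,j}-z_k(t_j)|/h_k\quad\text{on }(t_j,t_{j+1}],
\end{equation}
where $c_1$ depends only on $\chi$. With $I_k=(\sum_{i\ge k}z_i')\bullet W$,
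equation \eqref{eq:I} gives
\begin{equation}\label{eq:R}
R_{k-1}(t)=m(t)+I_k(t)-\sum_{k_0\le i<k}\int_0^t\beta_i(s)\,ds .
\end{equation}

Let $T_0=h_{k_0}\le T$. Let $\tau$ be the infimum of $T_0$ and of the times $t$ at
which, for some $k\ge k_0$, either a window of level $k$ ends with activity less
than $1$, or $\osc_{[(t-h_k)^+,t]}I_k>\lambda_k$. This is a stopping time. By
Hoeffding's inequality, a given window ends with activity less than $1$ with
probability at most $e^{-cN_k}$. The integrand of $I_k$ is $O(\eps_k)$, so its
oscillation on a given window exceeds $\lambda_k/2$ with probability at most
$2e^{-c/\eps_k^2}$. Hence, for large $k_0$,
\[
\PP(\tau<T_0)\le\sum_{k\ge k_0}q^k\big(e^{-cN_k}+2e^{-c/\eps_k^2}\big)\le p .
\]

\emph{Step 5: the remainder.} We prove by induction on $k\ge k_0$ that, for
$s,t\le\tau$,
\begin{equation}\label{eq:ind}
|R_{k-1}(t)|\le\Lambda_k,\qquad
|R_{k-1}(t)-R_{k-1}(s)|\le3\lambda_k\quad\text{if }|t-s|\le h_k .
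\end{equation}
For $k=k_0$ this follows from \eqref{eq:R}, since $\tau\le h_{k_0}$.

Suppose that it holds up to $k$, and consider a window of level $k$ with
$t_j<\tau$. The first bound gives $y_{k,j}=R_{k-1}(t_j)$. If $j\ge1$, the preceding
window ended with activity at least $1$, so $z_k(t_j)=R_{k-1}(t_{j-1})$. If $j=0$,
then $z_k(0)=0=R_{k-1}(0)$. On the window, $z_k$ lies between $z_k(t_j)$ and
$y_{k,j}$. The second bound in \eqref{eq:ind} and \eqref{eq:beta} now show that, on
$[0,\tau]$,
\[
|R_k|=|R_{k-1}-z_k|\le6\lambda_k=\Lambda_{k+1},\qquad
|\beta_k|\le3c_1\lambda_k/h_k .
\]
The same bound on $\beta_i$ holds at the earlier levels. The sequence
$\lambda_i/h_i$ grows by a factor at least $\sqrt q$ at each step. By
\eqref{eq:R}, for $|t-s|\le h_{k+1}$,
\[
|R_k(t)-R_k(s)|\le2\lambda_{k+1}+3c_1h_{k+1}\sum_{i\le k}\frac{\lambda_i}{h_i}
\le\Big(2+\frac{3c_1}{\sqrt q-1}\Big)\lambda_{k+1}\le3\lambda_{k+1},
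\]
if $q$ is large. This completes the induction.

Letting $k\to\infty$ in \eqref{eq:ind}, we find $Y=I+m$ on $[0,\tau]$. By
\eqref{eq:I}, $I=G\bullet X$ there, so $\Gamma=m$ on $[0,\tau]$. After $\tau$, we
have $\Gamma(t)-\Gamma(\tau)=F_t(X_\tau)-F_\tau(X_\tau)$, which has finite
variation by Step 3.
\end{proof}

\begin{remark}[The second-order endpoint]
Let $\varphi$ be a concave modulus with $\varphi(r)/r\to\infty$. We have
$\min(r,r')\le\varphi(r)\,r'/\varphi(r')$. If the integers $N_k$ are chosen to
increase fast enough, the sums in \eqref{eq:H} and \eqref{eq:V} are therefore
$O(\varphi)$. Steps 4 and 5 remain valid, and $F$ is still uniformly continuous,
with $\rho(\eta)\lesssim\sum_k\min(\Lambda_k,B_k\eta)$. We obtain counterexamples
with $\omega=O(\varphi)$ and $\gamma\equiv0$, and others with $\omega\equiv0$ and
$\gamma=O(\varphi)$. Thus, when no rate is imposed on $\rho$, neither of the
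bounds $\omega(h)=O(h)$ and $\gamma(r)=O(r)$, which underlie \cite[Theorem
4.1]{CF13} and Remark \ref{rem:CF}, can be weakened.
\end{remark}

\appendix
\section*{Appendix: Proof of Lemma \ref{lem:m}}

In each case it suffices to obtain the modulus $\mu$ up to a constant factor,
which is then removed by scaling.

\begin{proof}[Proof of (a)]
Let $p_k=2^{-4^k}$ for $k\ge1$, so that $\sqrt{p_{k+1}}=p_k^2$. Let $e_{k,j}$ be the
tent function of height $1$ supported by $[jp_k,(j+1)p_k]$. For $j\ge1$, write
\[
D_{k,j}=W(jp_k)-W((j-1)p_k)=\xi_{k,j}+v_{k,j},\qquad
\xi_{k,j}\in p_k^2\mathbb Z,\quad0\le v_{k,j}<p_k^2,
\]
and set
\[
U=\sum_{k,j}v_{k,j}\,e_{k,j},\qquad
m=\sum_{k,j}\pi_{\sqrt{p_k}}(\xi_{k,j})\,e_{k,j+1}.
\]
Both processes are continuous and adapted. The variation of $U$ is at most
$\sum_k2p_k^2(T/p_k+1)<\infty$. Level $k$ of $m$ is bounded by $\sqrt{p_k}$ and has
slope at most $2/\sqrt{p_k}$. Summing over $k$ gives
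$|m(t)-m(s)|\le c\sqrt{|t-s|}$.

We next show that $m(t)$ is a Lipschitz function of the path of $(U,W)$ on
$[0,t]$. It involves only those $\xi_{k,j}$ with $(j+1)p_k<t$. For these, the
formula for Faber--Schauder coefficients gives
\[
\xi_{k,j}=D_{k,j}-U((j+\tfrac12)p_k)+\tfrac12\big(U(jp_k)+U((j+1)p_k)\big).
\]
Consider two realizations at distance at most $\eta>0$ on $[0,t]$. Their values of
$\xi_{k,j}$ differ by at most $4\eta$, and so coincide if $p_k^2>4\eta$. Let $k^*$
be the first level with $p_k^2\le4\eta$. It contributes at most $4\eta$ to the
difference of the values of $m(t)$. The later levels contribute at most
$2\sum_{k>k^*}\sqrt{p_k}\le4p_{k^*}^2\le16\eta$. Thus $m(t)=m(t,y)$ is
$20$-Lipschitz in $y_t$, on the set of realizations $y$ of $(U,W)$. We take for
$\Phi$ a truncation of McShane's extension
$\inf_y(m(t,y)+20\|x_t-y_t\|)$, with $y$ ranging over a countable dense subset of
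that set.

Finally, let $s<s'$ and $\Delta=W(s')-W(s)$. Then $E[m(s)\Delta]=0$. Each term of
$m(s')$ is a nondecreasing function $f(D_{k,j})$, and Gaussian regression gives
\[
E[f(D_{k,j})\Delta]=p_k^{-1}E[D_{k,j}\Delta]\,E[f(D_{k,j})D_{k,j}]\ge0 .
\]
Take $s'=s+3p_k$. If $e_{k,j+1}(s')>0$, then $[(j-1)p_k,jp_k]\subset[s,s']$, so
$E[D_{k,j}\Delta]=p_k$. Moreover, as $k\to\infty$,
\[
p_k^{-1}E[\pi_{\sqrt{p_k}}(\xi_{k,j})D_{k,j}]\to E[\pi_1(Z)Z]=\PP(|Z|\le1)>\tfrac12,
\]
where $Z$ is standard Gaussian. For large $k$ we deduce that
$E[(m(s')-m(s))\Delta]\ge\frac12p_k\sum_je_{k,j+1}(s')$. Tent functions have mean
height $1/2$, so $\liminf_kE\big[[m,W]^{3p_k}(t)\big]\ge t/12$.
\end{proof}

\begin{proof}[Proof of (b)]
We insert a pause in a Brownian motion after each unusually fast move. Let $B$ be
a Brownian motion stopped on reaching $\pm1$. For $k\ge1$, the successive times at
which $B$ has moved by $2^{-k}$ divide its lifetime into \emph{steps of level
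$k$}, whose expected number is $4^k$. Call a step \emph{short} if it lasts less
than
\[
d_k=\frac{4^{-k}}{4\log(k+1)}.
\]
Given the past at its beginning, a step is short with probability at most
$2\exp(-4^{-k}/(2d_k))=2(k+1)^{-2}$. Let $n_k(s)$ be the number of short steps of
level $k$ completed by time $s$, and put
\[
A(s)=s+\sum_kd_kn_k(s),\qquad\vartheta(t)=\inf\{s:A(s)>t\}.
\]
Since $E[\sum_kd_kn_k(\infty)]\le\sum_k2\cdot4^kd_k(k+1)^{-2}<\infty$, the process
$A$ is finite, adapted, right-continuous and strictly increasing, with $A(0)=0$.
So $\vartheta$ is a continuous time change, with $0<\vartheta(t)\le t$ for $t>0$.
The process $U=B\circ\vartheta$ is a bounded continuous martingale in the
time-changed filtration, and $[U](t)>0$ for $t>0$.

The oscillation of $B$ on a step of level $k$ is at most $2\cdot2^{-k}$. If $s<t$
and $|U(t)-U(s)|>4\cdot2^{-k}$, the open interval $(\vartheta(s),\vartheta(t))$
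must therefore contain a whole step $[\sigma,\sigma']$ of level $k$. Whether or
not this step is short,
\[
t-s>A(\sigma')-A(\sigma)\ge d_k .
\]
Hence $t-s\le d_k$ implies $|U(t)-U(s)|\le4\cdot2^{-k}$, and it follows that
$|U(t)-U(s)|\le c\sqrt{(t-s)\ell(t-s)}$. Replace $U$ by a small multiple of
itself, take for $W$ an independent Brownian motion, and let
$\Phi_t(u,w)=\pi_1(u(t))$.
\end{proof}

\end{document}
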